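\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Gravitational time delay of light
as a finite test of modified gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how many radar echoes are needed to test a static spherically
symmetric field when the central mass and the orbital radii are unknown.
We consider one receiver on a circular orbit, with no photon sphere
between it and Earth, and make no weak-field or slow-motion approximation.
We prove that two spacetimes sharing $K$ echo times either propagate light
identically between the orbits, or have optical mass functions that cross
at least $K-2$ times. It follows that $2N+3$ echoes determine $N$ power-law
corrections, including their exponents, together with the mass and both
optical radii. No parametrization is needed if gravity is attractive and
the strong energy condition holds. Once a Schwarzschild model is fitted to
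three echoes, an echo at a larger angle arrives early unless the spacetime
between the orbits is exactly Schwarzschild. Four echoes that agree with
general relativity therefore fix both metric functions.
Neither number of echoes can be lowered.
\end{abstract}

\maketitle

Attempts to explain dark energy and dark matter have produced many
alternatives to general relativity \cite{review}. They predict solar
gravitational fields of widely different functional forms, so it is
desirable to have tests that assume as little as possible about that form.

The time delay of light \cite{Shapiro} provides one of the most accurate
tests. The Cassini experiment gave $\gamma-1=(2.1\pm2.3)\times10^{-5}$ for
the post-Newtonian parameter $\gamma$ \cite{Cassini,Will}. In that analysis
the radial dependence of the field is fixed in advance. Asada \cite{Asada}
relaxed this restriction by adding terms $A_nr^n$ and $B_nr^n$ to the two
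metric functions. Working to first order, he showed that three receivers at
known and very different distances determine $n$ and $A_n+B_n$.
Ranging signals for more general perturbations were computed in
Ref.~\cite{JR}.

Without a parametrization, one faces an inverse problem familiar from
seismology. A continuous travel-time curve can be inverted for the optical
geometry \cite{Herglotz,GM}. Moment methods describe the ambiguities
\cite{GK}, and the inversion is badly conditioned for rays without a
turning point \cite{BD}. Recently, Ghosh and Debnath \cite{GD} reconstructed
a metric from the full deflection curve, assuming $g_{tt}g_{rr}=-1$.
Nayeri \cite{Nayeri} reviewed what finitely many links determine at linear
order, and stressed that light alone cannot see a conformal factor.
Separately, energy conditions are known to exclude certain time advances
\cite{VBL,GW}. To our knowledge, none of these approaches fixes an
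unparametrized metric from finitely many measurements.

In this paper we show that this is possible. We first bound the number of
echo times that two different spacetimes can share. We use the bound to
extend the method of Ref.~\cite{Asada} to any number of power laws, with
one receiver at an unknown distance. We then prove that four echoes single
out the Schwarzschild metric among all attractive fields that obey the
strong energy condition. The counting uses Chebyshev systems, and rests on
the classical idea that finitely many moments can determine an extremal
positive measure \cite{KS}. We set $G=c=1$.

Let light follow the null geodesics of
\begin{equation}
ds^2=-A(r)dt^2+B(r)dr^2+r^2d\Omega^2 ,
\label{metric}
\end{equation}
where $A$ and $B$ are positive and twice continuously differentiable.
Earth is at $r_E$ and the receiver is at $r_R>r_E$. We define
\begin{equation}
h=\frac{r}{\sqrt A},\qquad
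du=\frac{\sqrt B}{r}\,dr,\qquad
\sigma=\frac{d\ln h}{du}
=\frac{1}{\sqrt B}\left(1-\frac{r}{2A}\frac{dA}{dr}\right).
\label{sigma}
\end{equation}
We assume throughout that $\sigma>0$, so that there is no photon sphere
between the orbits. The optical radius $h$ is then a radial coordinate,
running from $h_E$ to $h_R$, and the null condition reads
\begin{equation}
dt^2=\frac{dh^2}{\sigma^2}+h^2d\Omega^2 .
\label{optical}
\end{equation}
We call two spacetimes {\it optically identical} if they have the same
$h_E$, $h_R$ and $\sigma(h)$.

It is useful to trade $\sigma$ for a mass. Let $a>1/\sqrt3$ be the unique
solution of the first equation below, and define the {\it optical mass}
${\cal M}(h)$ by the second:
\begin{equation}
\sigma=\frac{3a^2-1}{2a},\qquad
{\cal M}=\frac12\,h\,a\,(1-a^2).
\label{mass}
\end{equation}
The Schwarzschild metric has $a=\sqrt{1-2M/r}$ and ${\cal M}=M$.
Rescaling $t$ multiplies $h$ and ${\cal M}$ by the same constant.
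At fixed $h$, ${\cal M}$ is a strictly decreasing function of $\sigma$,
with range ${\cal M}<h/\sqrt{27}$. In a weak field
${\cal M}\approx h(1-\sigma)/2$, which is the lensing mass of Faber and
Visser \cite{FV}.

For the models of Ref.~\cite{Asada}, namely
$A\approx1-2M/r+A_mr^m$ and $B\approx1+2M/r+B_nr^n$, the first-order result is
\begin{equation}
{\cal M}\approx M+\frac14\left(mA_mh^{m+1}+B_nh^{n+1}\right).
\label{weak}
\end{equation}
For $m=n$, the combination measured with unknown radii is thus $nA_n+B_n$.
The combination $A_n+B_n$ arises when the circumference radii of the end
points are supplied independently. A cosmological constant contributes
$-\Lambda h^3/12$ to Eq.~(\ref{weak}). The DGP and massive gravity
corrections listed in Ref.~\cite{Asada} are conformally flat and contribute
nothing.

We use {\it direct} rays, which have no turning point between the orbits.
Their impact parameters satisfy $0\le b<h_E$. With $w=du/dh=1/(h\sigma)$,
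we introduce the radial action and the swept angle,
\begin{equation}
W(b)=\int_{h_E}^{h_R}w\sqrt{h^2-b^2}\,dh,\qquad
\Phi(b)=-\frac{dW}{db}
=b\int_{h_E}^{h_R}\frac{w\,dh}{\sqrt{h^2-b^2}} .
\label{W}
\end{equation}
The travel time is $W+b\Phi$. Since $\Phi$ is strictly increasing, one
direct ray sweeps each angle $0\le\phi<\phi_{\max}\equiv\Phi(h_E)$.
Its impact parameter $b(\phi)$ increases with $\phi$, and its travel time
satisfies
\begin{equation}
T(\phi)=\max_{0\le b<h_E}\,[W(b)+b\phi],\qquad
\frac{dT}{d\phi}=b(\phi).
\label{T}
\end{equation}
In the solar system, the rays are direct whenever the receiver is seen
more than $90^\circ$ from the Sun.

Next we specify the measurement. Earth and the receiver move on circles
about the Sun, not necessarily coplanar, with constant angular velocities
$\Omega_E$ and $\Omega_R$. The motions are timelike, so that
$\Omega_Eh_E<1$ and $\Omega_Rh_R<1$. We normalize $t$ to be the proper time
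on Earth,
\begin{equation}
A(r_E)\,(1-\Omega_E^2h_E^2)=1 .
\label{clock}
\end{equation}
The angular motions are taken as known, and $\phi(t,t')$ denotes the
heliocentric angle between Earth at time $t$ and the receiver at time $t'$.
The radii are unknown, and we never use the equations of motion of the
two bodies.

A pulse sent at $t_1$, reflected at $t_2$ and received at $t_3$ obeys
\begin{equation}
t_2-t_1=T(\phi(t_1,t_2)),\qquad t_3-t_2=T(\phi(t_3,t_2)).
\label{echo}
\end{equation}
An {\it echo} is the measured pair $(t_1,t_3)$. Its {\it window} is the
interval of values taken by $\phi(t,t')$ for $t,t'\in[t_1,t_3]$.
Unless stated otherwise, we assume that different echoes have disjoint
windows, and that the windows lie below $\phi_{\max}$ in each spacetime
considered. The epochs are otherwise arbitrary.

Let us compare two spacetimes, marking the second with a tilde.
If $T<\tilde T$ throughout the window of an echo of the first spacetime,
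then the same pulse returns strictly later in the second.
To see this, suppose that $\tilde t_3\le t_3$.
Because $\tilde b\,\Omega_E<1$ and $\tilde b\,\Omega_R<1$, the function
$U(t')=t'-\tilde T(\phi(t_1,t'))$ is strictly increasing.
Likewise, $V(t,t')=t-t'-\tilde T(\phi(t,t'))$ is strictly increasing in $t$
and strictly decreasing in $t'$. Equation (\ref{echo}) gives
$U(t_2)<t_1=U(\tilde t_2)$, so that $t_2<\tilde t_2$. Hence
$V(t_3,t_2)>V(\tilde t_3,\tilde t_2)=0$, whereas Eq.~(\ref{echo}) gives
$V(t_3,t_2)<0$. This contradiction proves the claim.
The two spacetimes can be interchanged in this argument.
Therefore, every echo that they share yields a zero of $T-\tilde T$ in its
window.

We now count these zeros. Extend $w$ and $\tilde w$ by zero outside
$[h_E,h_R]$ and $[\tilde h_E,\tilde h_R]$, respectively, and put
$v=w-\tilde w$. This function is piecewise continuous, and it vanishes
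identically just when the spacetimes are optically identical.

Suppose that $T=\tilde T$ at $\phi_1<\dots<\phi_K$, with $K\ge2$.
By Rolle's theorem and Eq.~(\ref{T}), there are angles
$\psi_j\in(\phi_j,\phi_{j+1})$ at which
$b(\psi_j)=\tilde b(\psi_j)\equiv\beta_j$. These values satisfy
$0<\beta_1<\dots<\beta_{K-1}<\min(h_E,\tilde h_E)$ and
$\Phi(\beta_j)=\tilde\Phi(\beta_j)$.

One more condition comes from $\phi_1$. Both $b(\phi_1)$ and
$\tilde b(\phi_1)$ are smaller than $\beta_1$. The maximum property in
Eq.~(\ref{T}) gives $W\ge\tilde W$ at $b(\phi_1)$ and $W\le\tilde W$ at
$\tilde b(\phi_1)$. Thus $W=\tilde W$ at some $\beta_0$ with
$0\le\beta_0<\beta_1$. Altogether,
\begin{equation}
\int v\sqrt{h^2-\beta_0^2}\,dh=0,\qquad
\int\frac{v\,dh}{\sqrt{h^2-\beta_j^2}}=0\quad(j=1,\dots,K-1).
\label{moments}
\end{equation}

For any numbers $0\le\beta_0<\dots<\beta_l$, consider
\begin{equation}
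f(h)=c_0\sqrt{h^2-\beta_0^2}
+\sum_{j=1}^{l}\frac{c_j}{\sqrt{h^2-\beta_j^2}},\qquad h>\beta_l ,
\label{f}
\end{equation}
where the coefficients are not all zero. We claim that $f$ has at most $l$
zeros, counted with multiplicity. With $z=1/(h^2-\beta_0^2)$ and
$x_j=\beta_j^2-\beta_0^2$, we have
\begin{equation}
\sqrt z\,f=c_0+\sum_{i=0}^{\infty}\frac{1}{4^i}\binom{2i}{i}
\Bigl(\sum_{j=1}^{l}c_jx_j^{\,i}\Bigr)z^{i+1},\qquad 0<z<1/x_l .
\label{series}
\end{equation}
We use two classical facts \cite{PS}. A nontrivial combination of $l$
distinct real exponentials has at most $l-1$ real zeros. Also, a real power
series has no more positive zeros within its radius of convergence,
counted with multiplicity, than its coefficients have sign changes.
By the first fact, the inner sum in Eq.~(\ref{series}) changes sign at most
$l-1$ times as $i$ increases. Including $c_0$, the coefficients change sign
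at most $l$ times, and the second fact proves the claim.

Suppose now that $v\not\equiv0$ changes sign exactly $l$ times, with
$l\le K-1$. Choose $l$ points that separate the intervals on which $v$ is
alternately nonnegative and nonpositive. Since Eq.~(\ref{f}) has $l+1$
coefficients, there is a nontrivial $f$ that vanishes at these points.
They are its only zeros, and they are simple. Thus $fv$ has one sign and
$\int fv\,dh\ne0$, contradicting Eq.~(\ref{moments}).
We conclude that {\it $K$ zeros of $T-\tilde T$ require either
$v\equiv0$ or at least $K$ sign changes of $v$.}

Where the intervals $[h_E,h_R]$ and $[\tilde h_E,\tilde h_R]$ overlap,
$v$ has the sign of ${\cal M}-\tilde{\cal M}$. The parts below and above
the overlap each add at most one sign change. This proves our first result.

\medskip
\noindent(I) {\it If two spacetimes share $K\ge3$ echoes, then either they
are optically identical, or ${\cal M}(h)-\tilde{\cal M}(h)$ changes sign at
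least $K-2$ times on their common range of $h$.}
\medskip

As a first application, consider the family
\begin{equation}
{\cal M}(h)=M+\sum_{j=1}^{N}\mu_jh^{k_j},
\label{family}
\end{equation}
where the exponents $k_j$ are distinct, real and nonzero.
By Eq.~(\ref{weak}), it contains the models of Ref.~\cite{Asada}, to the
order at which they are defined: $N=1$ if $m=n$, and $N=2$ if $m\ne n$.
The difference between two members has at most $2N+1$ terms.
By the first fact quoted above, applied in the variable $\ln h$, it has at
most $2N$ zeros unless the members coincide. Result (I) now gives the
following.

\medskip
\noindent(II) {\it Any $2N+3$ echoes from one receiver determine $M$,
$h_E$, $h_R$, all nonzero amplitudes $\mu_j$ and their exponents $k_j$
uniquely within the family (\ref{family}).}
\medskip

The uniqueness is global, and the amplitudes need not be small.
The number $2N+3$ is the number of unknowns, and it is minimal: by
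invariance of domain, no continuous map from an open subset of
$\mathbb R^{2N+3}$ to $\mathbb R^{2N+2}$ is injective.
The same count holds for $N$ Yukawa terms
$\mu_j(1+h/L_j)e^{-h/L_j}$ with unknown ranges $L_j$.
Indeed, the derivative of ${\cal M}-\tilde{\cal M}$ is then $h$ times a sum
of at most $2N$ exponentials, so the difference again has at most $2N$
zeros unless it vanishes identically.

We now drop the parametrization. Define an effective density $\rho$ and
effective radial and tangential pressures $p_r$ and $p_t$ from the Einstein
tensor of Eq.~(\ref{metric}), divided by $8\pi$. This is a definition and
assumes no field equation. We put $\alpha=B^{-1/2}$ and
$\eta=d\ln\sqrt A/du$, so that $\sigma=\alpha-\eta$.
With a prime denoting $d/du$, the standard expressions for the Einstein
tensor become
\begin{eqnarray}
\alpha'&=&\tfrac12(1-\alpha^2)-4\pi r^2\rho ,
\label{E1}\\
\alpha\eta&=&\tfrac12(1-\alpha^2)+4\pi r^2p_r ,
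\label{E2}\\
\eta'+\eta^2+\alpha\eta&=&4\pi r^2(\rho+p_r+2p_t).
\label{E3}
\end{eqnarray}
Subtracting Eq.~(\ref{E3}) from Eq.~(\ref{E1}) and using Eq.~(\ref{E2}),
we find
\begin{equation}
\sigma'=1-2\alpha\sigma+\sigma^2-8\pi r^2(\rho+p_t).
\label{sigmaprime}
\end{equation}
Equation (\ref{E2}) also says that
$\sigma=(3\alpha^2-1)/(2\alpha)-4\pi r^2p_r/\alpha$.
Comparison with Eq.~(\ref{mass}) gives
\begin{equation}
\alpha-a=\frac{8\pi r^2a\,p_r}{3a\alpha+1}.
\label{alphaa}
\end{equation}
We differentiate Eq.~(\ref{mass}), using $h'=h\sigma$,
$\sigma'=(3a^2+1)a'/(2a^2)$ and the identity
$1-2a\sigma+\sigma^2=(1-a^2)(3a^2+1)/(4a^2)$. The result is
\begin{equation}
\frac{d{\cal M}}{dh}
=\frac{2a^3}{3a^2+1}\left(1-2a\sigma+\sigma^2-\sigma'\right).
\end{equation}
Inserting Eqs.~(\ref{sigmaprime}) and (\ref{alphaa}) yields the exact
relation
\begin{equation}
\frac{d{\cal M}}{dh}
=\frac{16\pi r^2a^3}{3a^2+1}\,(\rho+p_t+\kappa p_r),\qquad
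\kappa=\frac{2a\sigma}{3a\alpha+1}.
\label{dM}
\end{equation}
In a weak field $\kappa\to1/2$, in agreement with Ref.~\cite{FV}.

Suppose that gravity is attractive, meaning $dA/dr\ge0$. Then
$0<\sigma\le\alpha$, and hence $0<\kappa<2/3$. Suppose also that the strong
energy condition holds, that is, $R_{\mu\nu}X^\mu X^\nu\ge0$ for all
timelike $X^\mu$. This is equivalent to the nonnegativity of the three
brackets on the right-hand side of
\begin{equation}
\rho+p_t+\kappa p_r=(1-\kappa)[\rho+p_t]
+\frac{\kappa}{2}[\rho+p_r]+\frac{\kappa}{2}[\rho+p_r+2p_t].
\label{SEC}
\end{equation}
All three weights are positive. Thus ${\cal M}$ is nondecreasing, and it
is constant on an interval only if $\rho=p_r=p_t=0$ there.

In that case the metric is Schwarzschild, and the optical data fix its
parameters. The value of $\sigma$ at $h_E$ gives $M/r_E$.
Equation (\ref{clock}) gives $A(r_E)$, and therefore $r_E$, $M$ and the
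normalization of $A$. Finally, $h_R$ gives $r_R$.
This is how the energy condition removes the conformal ambiguity.
Our main result is as follows.

\medskip
\noindent(III) {\it Assume that gravity is attractive and that the strong
energy condition holds between the orbits. Suppose that a Schwarzschild
model, with any mass and radii, reproduces three echoes. Then either the
spacetime between the orbits is exactly that model, or every echo whose
window lies at larger angles than these three returns strictly earlier
than the model predicts. In particular, if any four echoes agree with one
Schwarzschild model, then $A$ and $B$ coincide with those of the model on
all of $r_E\le r\le r_R$.}
\medskip

To prove this, we take the model as the second spacetime, so that
$\tilde{\cal M}$ is constant. If $v\equiv0$, then ${\cal M}$ is constant and
the first alternative holds. Otherwise, the three zeros
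$\phi_1<\phi_2<\phi_3$ force $v$ to change sign at least three times.
On the overlap, ${\cal M}-\tilde{\cal M}$ can change sign only once, from
negative to positive. The signs of $v$ must therefore be $(+,-,+,-)$ in
order of increasing $h$. In particular,
\begin{equation}
h_E<\tilde h_E,\qquad h_R<\tilde h_R,\qquad
{\cal M}(h_E)<\tilde{\cal M}<{\cal M}(h_R).
\end{equation}

Take any $\beta\in(\beta_2,h_E)$ and put $\beta_3=\beta$ in Eq.~(\ref{f}).
Choose a nontrivial $f$, with $l=3$, that vanishes at three points
separating the signs of $v$. We have $c_3\ne0$, because otherwise $f$
could have only two zeros, so we may take $c_3>0$.
Then $f\to+\infty$ as $h$ decreases to $\beta$. Hence $f$ also has the
signs $(+,-,+,-)$, and $fv\ge0$. Equation (\ref{moments}) with $K=3$ gives
\begin{equation}
0<\int fv\,dh=\frac{c_3}{\beta}\,[\Phi(\beta)-\tilde\Phi(\beta)].
\end{equation}
For $\phi>\psi_2$ we may set $\beta=b(\phi)$. This gives
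$\tilde\Phi(b(\phi))<\phi$, and so $b(\phi)<\tilde b(\phi)$.
By Eq.~(\ref{T}), $T-\tilde T$ is strictly decreasing for $\phi>\psi_2$.
It vanishes at $\phi_3>\psi_2$, and is therefore negative on every window
beyond $\phi_3$. By the comparison of echoes established earlier, such an
echo is early. The last statement of (III) follows by applying this to the
three lowest of the four windows.

If instead $R_{\mu\nu}X^\mu X^\nu\le0$ throughout, as for a positive
cosmological constant, ${\cal M}$ is nonincreasing. The same proof, with
the two spacetimes interchanged, gives (III) with ``later'' in place of
``earlier''. Some restriction of this kind is necessary, because a
conformal rescaling that equals unity at $r_E$ changes no echo.

Three echoes never suffice in (III). Fix three emission times and a
Schwarzschild model with $M>0$. Near that model, the map from
$(M,r_E,r_R)$ to the three return times is continuous, and it is injective
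by (I). Its local degree is therefore $\pm1$. Adding a small $\Lambda<0$
perturbs the map continuously, so the same return times are attained at
nearby values of $(M,r_E,r_R)$. The resulting Schwarzschild--anti-de Sitter
metric is attractive and obeys the strong energy condition, but it is not
Schwarzschild.

A fifth echo, taken near solar conjunction, extends the conclusion toward
the Sun. Suppose that four direct echoes agree with a Schwarzschild model.
Suppose also that the hypotheses of (III), including $\sigma>0$, hold over
the whole range of $h$ traversed by the model's conjunction echo.
Let $b_*$ be the impact parameter of its return leg.
For $h<h_E$, monotonicity gives ${\cal M}\le\tilde{\cal M}$, and hence
$\sigma\ge\tilde\sigma$. By Eq.~(\ref{optical}), the world line of the
model's echo, written in terms of $t$, $h$ and the angles, is then a causal
curve of the true metric. If $\sigma>\tilde\sigma$ for some $h>b_*$, part of
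its return leg is timelike, and a signal can reach Earth sooner.
Therefore, if the earliest possible echo arrives at the predicted time,
${\cal M}$ is constant and the metric is Schwarzschild for all
$b_*\le h\le h_R$.

Let us estimate the size of the effect. This estimate is of first order
about flat spacetime and is not used in the results above.
With $s(h)=\sqrt{1-b^2/h^2}$, Eq.~(\ref{T}) gives, at fixed $\phi$,
\begin{equation}
\delta T=2\int_{h_E}^{h_R}{\cal M}\,s\,\frac{dh}{h}
-s(h_E)\,\delta h_E+s(h_R)\,\delta h_R .
\end{equation}
For four rays, we choose weights $\lambda_i$ that cancel $\delta h_E$,
$\delta h_R$ and a constant ${\cal M}$. Integration by parts then leaves
\begin{equation}
\sum_{i=1}^4\lambda_i\,\delta T_i
=\int_{h_E}^{h_R}{\cal G}(h)\,\frac{d{\cal M}}{dh}\,dh,\qquad
{\cal G}(h)=2\int_h^{h_R}\sum_i\lambda_is_i(y)\,\frac{dy}{y}.
\end{equation}
For a very distant receiver, ${\cal G}=2\sum_i\lambda_i[s_i-\ln(1+s_i)]$.
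The choice $s_i(h_E)=1,\,0.7,\,0.4,\,0.1$ gives
$\lambda_i\approx1,\,-2.67,\,2.35,\,-0.67$ and
${\cal G}(1.5h_E)\approx10^{-2}$. Range errors of 1 cm then correspond to
an extra mass of order 10 m near 1.5 AU, somewhat below one percent of the
solar mass. For ordinary matter, planetary dynamics is far more sensitive.
Results (I)--(III) identify what light travel times alone can establish,
and we claim no new observational bound.

In summary, the number of echoes shared by two optically distinct static
spherical spacetimes exceeds the number of crossings of their optical
masses by at most two. One receiver at an unknown distance therefore
determines $N$ power-law corrections from $2N+3$ echoes. Under the strong
energy condition, four echoes can certify the Schwarzschild metric between
the orbits, and a fifth extends this down to the closest approach of a
conjunction ray. The counts $2N+3$ and four are optimal when the equations
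of motion of the two bodies are not imposed.

We have assumed exact data, circular orbits with known angular positions,
and no plasma delay. An application to real spacecraft will require an
extension to eccentric orbits and a treatment of noise, which is expected
to become severe as $N$ grows \cite{BD}.

\end{document}
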